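\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\one}{1_{\circ}}

\begin{document}

\title[The PI property of structure algebras is undecidable]{Undecidability of the PI property for structure algebras of solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yang-Baxter equation, idempotent solution, monoid algebras, polynomial identities, undecidability; MSC Codes: 16T25, 20M25, 16R20, 16S37 and 03D35}

\begin{abstract}
Let $(X,r)$ be a finite set-theoretic solution of the Yang-Baxter equation and let $KM(X,r)$ be its structure algebra over a field $K$. This algebra is known to satisfy a polynomial identity when $r$ is left non-degenerate, and Jespers and Van Antwerpen obtained the same conclusion for degenerate solutions coming from left semi-braces. We prove that these results cannot be completed to an effective criterion for all finite solutions: no algorithm decides whether $KM(X,r)$ is a PI-algebra. This holds over every field, and already for idempotent solutions whose algebra has Gelfand-Kirillov dimension at most $16$. Moreover, the least degree of an identity has no computable bound in terms of $|X|$. For every prime $p$ we also give a solution whose structure algebra is PI precisely in characteristic $p$, and we show that a PI structure algebra need not be representable. All of this comes from a new construction of idempotent solutions, for which we determine exactly when the algebra is PI.
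\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation originates in statistical mechanics and lies at the basis of the theory of quantum groups. Drinfeld \cite{Dr} proposed to study its set-theoretic solutions. Such a solution is a set $X$ together with a map $r:X^2\to X^2$ for which
$$r_1r_2r_1=r_2r_1r_2$$
holds on $X^3$, where $r_i$ applies $r$ in the positions $i$ and $i+1$. Write $r(x,y)=(\lambda_x(y),\rho_y(x))$. The solution is left (respectively right) non-degenerate if all $\lambda_x$ (respectively all $\rho_y$) are bijective. It is involutive if $r^2=\mathrm{id}$ and idempotent if $r^2=r$. Its structure monoid is
$$M(X,r)=\langle X\mid xy=uv \text{ whenever } r(x,y)=(u,v)\rangle ,$$
and the monoid algebra $KM(X,r)$ over a field $K$ is its structure algebra. All solutions in this paper are finite.

A recurring theme is that structure algebras are close to commutative. Gateva-Ivanova and Van den Bergh \cite{GV} proved that for non-degenerate involutive solutions they are Noetherian domains satisfying a polynomial identity. The PI property was extended to non-degenerate bijective solutions by Lebed and Vendramin \cite{LV} and by Jespers, Kubat and Van Antwerpen \cite{JKV}. Jespers and Van Antwerpen \cite{JV} established it for the solutions associated to finite left semi-braces whose $\rho$-map is an anti-homomorphism. These solutions may be degenerate or idempotent. For every left non-degenerate solution the algebra is even representable, that is, it embeds in a matrix algebra over a commutative ring; see the work of Colazzo, Jespers, Kubat and Van Antwerpen \cite[Section 2]{CJKV}. That paper also obtains a polynomial identity when all maps $\rho_y$ coincide. In each of these results the field plays no role.

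Not every structure algebra is PI. The solution $r=\mathrm{id}$ gives a free algebra. Lebed \cite{Le} showed that plactic monoids are governed by idempotent solutions, and these give examples of polynomial growth that are not PI. One would therefore like to recognize the finite solutions whose structure algebra is PI. The idempotent case looks promising, since then $KM(X,r)$ has the same normal words as a quadratic monomial algebra. A finitely presented monomial algebra is PI precisely when it has polynomial growth, and this can be read off from a finite graph (see \cite{BBL}).

In this paper we show that such a recognition is impossible. Over any field, no algorithm decides whether the structure algebra of a finite solution is PI, even if the solution is idempotent and the Gelfand-Kirillov dimension is at most $16$ (Theorem~\ref{main}). When an identity exists, its least degree is not bounded by a computable function of $|X|$ (Corollary~\ref{degree}). The answer also depends on the field: for each prime $p$ there is a solution with $3p+12$ elements whose structure algebra is PI if and only if $\operatorname{char}K=p$ (Theorem~\ref{charp}). Finally, there is a structure algebra that is PI but not representable (Theorem~\ref{nonrep}).

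Simulating a machine by the defining relations of an algebra is a classical idea. The closest earlier work is that of Ivanov-Pogodaev and Malev \cite{IM}, who showed that nilpotent elements and zero divisors cannot be recognized in certain algebras with a finite Gr\"obner basis. There a letter passing through a word performs one step of the machine, and halting turns the word into zero. The Yang-Baxter equation excludes this way of recording the outcome. Indeed, for an idempotent solution the normal form of $z_1\cdots z_k$ begins with $\lambda_{z_1}\cdots\lambda_{z_{k-1}}(z_k)$, so a finite automaton detects whether a word collapses to a power of an absorbing letter. We record the outcome in the sandwich matrix of a matrix semigroup instead, and we let the relations run the machine backwards. This matrix then has finite rank exactly when the machine halts, whatever happens on words that do not encode a computation.

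Section~2 attaches an idempotent solution to an arbitrary local rule on a graph and a finite cyclic group. In Section~3 we determine when its algebra is PI, using the standard technique of Munn algebras (see \cite{Ok}). Section~4 encodes counter programs in local rules, and Section~5 contains the main results.

\section{A construction of idempotent solutions}

Let $(X,r)$ be an idempotent solution. A word $z_1\cdots z_k$ in $X$ is called \emph{normal} if $r$ fixes each pair $(z_i,z_{i+1})$. We start with a known fact.

\begin{lemma}[\cite{Le}]\label{normal}
Every element of $M(X,r)$ is represented by exactly one normal word.
\end{lemma}

\begin{proof}
The maps $r_1,\dots,r_{k-1}$ on $X^k$ are idempotent and satisfy the braid relations, so they define an action of the $0$-Hecke monoid. Its longest element $\omega$ satisfies $r_i\omega=\omega r_i=\omega$ for all $i$. Hence $\omega$ is constant on the words representing a given element, its values are normal, and it fixes normal words.
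\end{proof}

All graphs are finite and directed, and may have multiple edges. Paths are read from left to right, vertices count as paths of length zero, and $|\mu|$ is the length of the path $\mu$. A $k$-path is a path of length $k$. We will use the Yang-Baxter equation on graphs (compare \cite{An}) through the following lemma.

\begin{lemma}\label{quiver}
Let $Q$ be a graph and let $s$ be an idempotent map on its $2$-paths that preserves initial and terminal vertices. Assume that $s_1s_2s_1=s_2s_1s_2$ on $3$-paths. Let $X$ consist of the edges of $Q$ and one more element $\theta$. Let $r$ agree with $s$ on $2$-paths and send all other pairs to $(\theta,\theta)$. Then $(X,r)$ is an idempotent solution.
\end{lemma}

\begin{proof}
Clearly $r^2=r$. Consider a triple that is not a path. By symmetry we may assume that its first two entries do not form a path. Since $s$ preserves initial vertices, this remains so after applying $r_2$. Hence $r_1r_2r_1$ and $r_2r_1r_2$ both send the triple to $(\theta,\theta,\theta)$.
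\end{proof}

\begin{definition}
A local rule is a triple $(\Gamma,f,a)$, where
\begin{enumerate}
\item $\Gamma$ is a graph with at most one loop at each vertex, which has no oriented cycles once the loops are removed,
\item $f$ is a map on the $2$-paths of $\Gamma$ that preserves initial and terminal vertices,
\item $a$ is a vertex of $\Gamma$.
\end{enumerate}
\end{definition}

No equation is imposed on $f$. We write $V$ for the vertex set of $\Gamma$ and $\ell_v$ for the loop at $v$, if there is one. Note that $f$ fixes $\ell_v\ell_v$, the only $2$-path from $v$ to $v$.

Fix a local rule and a cyclic group $(G,\circ)$ of order $n\geq1$, with generator $\gamma$ and identity $\one$. Put $\chi(a)=\gamma$, and $\chi(v)=\one$ for the other $v\in V$. Let $Q$ be the graph with vertex set $V\cup\{*\}$ and the following edges:
\begin{itemize}
\item $x_e,y_e:u\to v$, for each edge $e:u\to v$ of $\Gamma$;
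\item $\alpha_v:*\to v$ and $\beta_{v,g}:v\to *$, for $v\in V$ and $g\in G$;
\item a loop $g$ at $*$, for each $g\in G$;
\item a loop $d_v$ at each vertex $v$ of $Q$, including $*$.
\end{itemize}
We speak of edges of type $x$, $y$, $\alpha$, $\beta$, $G$ and $d$. Define a map $s$ on the $2$-paths of $Q$ by
\begin{align}
s(y_e\,x_{e'})&=x_c\,y_{c'} &&\text{if } f(ee')=cc',\label{R1}\\
s(\alpha_u\,x_e)&=d_*\,\alpha_v &&\text{for } e:u\to v,\label{R2}\\
s(y_e\,\beta_{v,g})&=\beta_{u,g}\,\one &&\text{for } e:u\to v,\label{R3}\\
s(\alpha_v\,\beta_{v,g})&=(\chi(v)\circ g)\,\one,\label{R4}\\
s(\beta_{v,g}\,h)&=\beta_{v,g\circ h}\,\one &&\text{for } h\in G,\label{R5}\\
s(g\,h)&=(g\circ h)\,\one &&\text{for } g,h\in G,\label{R6}\\
s(z\,d_v)&=d_u\,z &&\text{for each edge } z:u\to v \text{ of } Q,\label{R7}
\end{align}
and let $s$ fix all other $2$-paths. Rule (\ref{R6}) is the solution of the right zero left semi-brace on $G$, which appears in \cite[Section 5]{JV}.

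\begin{theorem}\label{construction}
The map $s$ satisfies the hypotheses of Lemma~\ref{quiver}, and thus defines a finite idempotent solution.
\end{theorem}

\begin{proof}
Each rule preserves initial and terminal vertices. Observe that $s$ fixes
\begin{itemize}
\item[(i)] every $2$-path whose first edge has type $d$;
\item[(ii)] every $2$-path whose first edge has type $x$ and whose second edge does not have type $d$;
\item[(iii)] every $2$-path whose second edge has type $y$ or $\alpha$, or equals $\one$.
\end{itemize}
In particular $s^2=s$. We verify the braid relation on a path $w=zz'z''$, omitting the subscripts of $d$. If $s$ fixes $z'z''$, the relation says that $s_1$ fixes $s_2s_1(w)$. If $s$ fixes $zz'$, it says that $s_2$ fixes $s_1s_2(w)$.

First suppose that $w$ contains an edge $d$. Thus $w$ is $dbb'$, $bdb'$ or $bb'd$ for some $2$-path $bb'$. By (\ref{R7}) and (i), in each case both sides send $w$ to $d\,s(bb')$. From now on $w$ contains no edge of type $d$.

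Suppose $z'$ has type $x$. Then $s$ fixes $z'z''$, and $z$ has type $x$, $\alpha$ or $y$. In the first case $w$ is fixed by $s_1$ and $s_2$. In the second case $s_2s_1(w)$ begins with $d$. In the third case it begins with an edge of type $x$, followed by one of type $x$, $y$ or $\beta$. By (i) and (ii), $s_1$ fixes $s_2s_1(w)$.

Suppose $z'$ has type $y$ or $\alpha$. Then $s$ fixes $zz'$, and $z''$ has type $x$, $y$ or $\beta$. In all six cases the last edge of $s(z'z'')$ has type $y$ or $\alpha$, or equals $\one$. It is also the last edge of $s_1s_2(w)$, so by (iii) $s_2$ fixes $s_1s_2(w)$.

Finally, suppose $z'$ has type $\beta$ or $G$. If $z''$ has type $\alpha$, then by (iii) both sides send $w$ to $s_1(w)$. So let $z''=h\in G$. If $z$ has type $x$, then $s$ fixes $zz'$ and $s_1s_2(w)$ ends with $\one$, and (iii) applies again. Otherwise one of (\ref{R3})--(\ref{R6}) gives $s(zz')=b\,\one$, with $b$ of type $\beta$ or $G$. Put $\beta_{v,g}\circ h=\beta_{v,g\circ h}$. The same rule gives $s(z\,(z'\circ h))=(b\circ h)\,\one$. The two sides of the braid relation therefore act as
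\begin{align*}
zz'h&\mapsto b\,\one\,h\mapsto b\,h\,\one\mapsto(b\circ h)\,\one\one,\\
zz'h&\mapsto z\,(z'\circ h)\,\one\mapsto(b\circ h)\,\one\one\mapsto(b\circ h)\,\one\one .\qedhere
\end{align*}
\end{proof}

We denote this solution by $X(\Gamma,f,a;n)$ and its structure monoid by $M$. For a path $\mu=e_1\cdots e_k$ of $\Gamma$, put $x_\mu=x_{e_1}\cdots x_{e_k}$ and $y_\mu=y_{e_1}\cdots y_{e_k}$. Let $\varepsilon$ be the path of length zero at $*$, and put
\begin{align*}
U&=\{\varepsilon\}\cup\{x_\nu\beta_{v,g}\mid \nu\text{ a path of $\Gamma$ ending in }v,\ g\in G\},\\
W&=\{\varepsilon\}\cup\{\alpha_v y_\mu\mid \mu\text{ a path of $\Gamma$ starting in }v\}.
\end{align*}

\begin{corollary}\label{growth}
Every normal word is a power of $\theta$, a path $d_v^{\,i}x_\nu y_\mu$ avoiding $*$, or a path $d_v^{\,i}\,u\,m\,w$ with $u\in U$, $w\in W$ and $m=\varepsilon$ or $m=g\,\one^{\,j}$. If $\Gamma$ has $l$ loops, then $\operatorname{GKdim}KM\leq 2l+2$.
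\end{corollary}

\begin{proof}
In a normal word the edges of type $d$ come first. The normal $2$-paths without such an edge have the shapes $xx$, $xy$, $yy$, $x\beta$, $\beta\one$, $g\one$, $\beta\alpha$, $g\alpha$ and $\alpha y$. This gives the first claim. A path of $\Gamma$ is determined by its initial vertex, its sequence of non-loop edges and the multiplicities of the $l$ loops. So there are $O(N^l)$ paths of length at most $N$, and $O(N^{2l+2})$ normal words of length at most $N$. Now apply Lemma~\ref{normal}.
\end{proof}

\section{Polynomial identities and the sandwich matrix}

We keep the notation of Section~2, and $K$ is an arbitrary field. We will repeatedly use that an algebra is PI if some ideal and the corresponding quotient are both PI.

Let $A$ be the path algebra of $Q$ over $K$ modulo the relations $zz'=s(zz')$. By Lemma~\ref{normal}, the normal paths form a basis of $A$. Sending $\theta$ to $0$ defines a homomorphism $KM\to A$. Its image contains all paths of positive length. Its kernel is spanned by the positive powers of $\theta$, and so is commutative.

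By Corollary~\ref{growth}, the algebra $R=\varepsilon A\varepsilon$ has the basis $\{d_*^{\,i},\ d_*^{\,i}g\one^{\,j}\mid i,j\geq0,\ g\in G\}$. Because of (\ref{R6}) and (\ref{R7}), we may regard $R$ as a subalgebra of the commutative polynomial algebra $\widetilde R=KG[d,t]$, through
$$d_*^{\,i}\mapsto d^i,\qquad d_*^{\,i}\,g\,\one^{\,j}\mapsto g\,d^i\,t^{j+1}.$$

Let $\mu$ and $\nu$ be paths of $\Gamma$ such that $\mu\nu$ is defined. Repeated use of (\ref{R1}) gives
\begin{equation}\label{cross}
y_\mu x_\nu=x_{\nu'}y_{\mu'},\qquad |\nu'|=|\nu|,\quad |\mu'|=|\mu|,
\end{equation}
for unique paths $\nu'$ and $\mu'$. Let $c(\mu,\nu)$ be the vertex where $\nu'$ ends and $\mu'$ starts. We define two matrices $\Delta$ and $H$ with entries in $\{0,1\}$, whose rows and columns are indexed by the paths of $\Gamma$:
\begin{align*}
\Delta(\mu,\nu)=1&\iff \mu\nu\text{ is defined},\\
H(\mu,\nu)=1&\iff \mu\nu\text{ is defined and }c(\mu,\nu)=a .
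\end{align*}
Note that $\Delta$ has only $|V|$ distinct rows.

\begin{lemma}\label{sandwich}
Let $w=\alpha_vy_\mu\in W$ and $u=x_\nu\beta_{v',g}\in U$. Then, in $\widetilde R$,
$$wu=t^{|\mu|+2}\,\bigl(\Delta(\mu,\nu)+(\gamma-1)H(\mu,\nu)\bigr)\,d^{|\nu|}g .$$
\end{lemma}

\begin{proof}
If $\mu\nu$ is not defined, both sides are zero. Otherwise put $c=c(\mu,\nu)$. By (\ref{cross}), (\ref{R2}), (\ref{R3}) and (\ref{R4}),
$$wu=\alpha_v\,x_{\nu'}\,y_{\mu'}\,\beta_{v',g}=d_*^{|\nu|}\,\alpha_c\,\beta_{c,g}\,\one^{|\mu|}=d_*^{|\nu|}\,(\chi(c)\circ g)\,\one^{|\mu|+1}.$$
This is the stated element.
\end{proof}

We say that $n$ is a \emph{power of the characteristic} of $K$ if $n=1$, or if $\operatorname{char}K=p>0$ and $n$ is a power of $p$.

\begin{prop}\label{sufficient}
If $H$ has finitely many distinct rows, or if $n$ is a power of the characteristic of $K$, then $KM$ is a PI-algebra.
\end{prop}

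\begin{proof}
It suffices to show that $A$ is PI. Put $I=A\varepsilon A$. The quotient $A/I$ is spanned by the paths $d_v^{\,i}x_\nu y_\mu$. Those with distinct end points span a nilpotent ideal, by the assumption on $\Gamma$. Modulo this ideal we obtain a commutative algebra, because $d_v$, $x_{\ell_v}$ and $y_{\ell_v}$ commute. So $A/I$ is PI.

Let $P$ be the $W\times U$-matrix with entries $P(w,u)=wu\in R$. For $S=R$ or $S=\widetilde R$, let $\mathcal M(S)$ be the Munn algebra of $U\times W$-matrices over $S$ with finitely many non-zero entries, with product $Y\cdot Z=YPZ$. The map
$$\mathcal M(R)\longrightarrow I,\qquad Y\mapsto\sum_{u,w}u\,Y(u,w)\,w,$$
is a homomorphism. It is onto by Corollary~\ref{growth} and (\ref{R7}). Hence it remains to show that $\mathcal M(\widetilde R)$ is PI.

Suppose $H$ has finitely many distinct rows. Then so has $\Delta+(\gamma-1)H$. The row and the column of $P$ indexed by $\varepsilon$ are zero, except for $P(\varepsilon,\varepsilon)=1$. So, by Lemma~\ref{sandwich}, $P=P_1P_2$ for a $W\times k$-matrix $P_1$ and a $k\times U$-matrix $P_2$ over $\widetilde R$, with $k$ finite. The map $Y\mapsto P_2YP_1$ is a homomorphism from $\mathcal M(\widetilde R)$ to the PI-algebra $M_k(\widetilde R)$. If $Y$ lies in its kernel, then $Z\cdot Y\cdot Z'=ZP_1(P_2YP_1)P_2Z'=0$ for all $Z,Z'$. Thus the kernel has zero cube, and $\mathcal M(\widetilde R)$ is PI.

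Suppose next that $n$ is a power of the characteristic. Then $(\gamma-1)^n=0$, so the matrices with entries in $(\gamma-1)\widetilde R$ form a nilpotent ideal. The quotient is a Munn algebra over $K[d,t]$, and by Lemma~\ref{sandwich} its sandwich matrix involves only $\Delta$. The previous paragraph applies to this quotient.
\end{proof}

\begin{prop}\label{necessary}
Suppose that $n$ is not a power of the characteristic of $K$, and let $L$ be the algebraic closure of $K$. Then $LM$ has a simple module $N$ with
$$\dim_LN\geq\operatorname{rank}_LH-|V| .$$
If $k\leq\dim_LN$ is a positive integer, then $KM$ satisfies no polynomial identity of degree less than $2k$.
\end{prop}

\begin{proof}
Choose $\zeta\in L$ with $\zeta^n=1$ and $\zeta\neq1$. Let $\psi:\widetilde R\to L$ be the $K$-algebra homomorphism with $\gamma\mapsto\zeta$, $d\mapsto1$ and $t\mapsto1$. Each path $z$ of $Q$ ending in $*$ defines a $K$-linear map
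$$\widehat z:\varepsilon A\longrightarrow L,\qquad \widehat z(w)=\psi(wz).$$
Let $N$ be the $L$-span of these maps. The formula $(b\varphi)(w)=\varphi(wb)$ makes $N$ a left $L\otimes_KA$-module, and hence an $LM$-module. It is non-zero, as $\widehat\varepsilon(\varepsilon)=1$. By Lemma~\ref{sandwich}, its dimension is at least the rank of $\Delta+(\zeta-1)H$. This gives the inequality.

Let $z$ and $w$ be paths ending and starting in $*$, respectively. The path $zd_*w$ has positive length, so it comes from an element of $M$. Since $\psi$ is multiplicative, it acts on $N$ as
\begin{equation}\label{rankone}
\varphi\mapsto\varphi(w)\,\widehat z .
\end{equation}
Hence a non-zero submodule contains every $\widehat z$, and $N$ is simple.

If $k\leq\dim_LN$, choose paths $z_1,\dots,z_k$ and $w_1,\dots,w_k$ such that the matrix $(\widehat z_j(w_i))$ is invertible. The corresponding $k^2$ operators (\ref{rankone}) span an algebra isomorphic to $M_k(L)$. An identity of $KM$ of degree less than $2k$ would yield a multilinear one of degree less than $2k$. This would hold in $LM$ and thus in $M_k(L)$, which is impossible.
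\end{proof}

\begin{theorem}\label{criterion}
The structure algebra of $X(\Gamma,f,a;n)$ over $K$ is PI if and only if $H$ has finitely many distinct rows or $n$ is a power of the characteristic of $K$.
\end{theorem}

\begin{proof}
A matrix of finite rank $k$ with entries in $\{0,1\}$ has at most $2^k$ distinct rows, since a row is determined by its entries in $k$ columns that span the column space. So, if $H$ has infinitely many distinct rows, it has infinite rank over every field. Now combine Propositions~\ref{sufficient} and~\ref{necessary}.
\end{proof}

\section{Counter programs and local rules}

In this section we translate the halting of a program into the condition on $H$ in Theorem~\ref{criterion}. The following form of counter machines is convenient.

\begin{definition}
A program with $k$ counters consists of
\begin{enumerate}
\item a finite set $J$ of instructions, each of which either increments or decrements one specified counter;
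\item an initial instruction $\iota_0\in J$, which is an increment;
\item for each $Z\subseteq\{1,\dots,k\}$, a partial map $\tau_Z:J\to J\setminus\{\iota_0\}$, none of whose values decrements a counter in $Z$.
\end{enumerate}
The program starts with all counters zero and executes $\iota_0$. Suppose it has just executed $\iota$, and $Z$ is the set of counters that are now zero. Then it executes $\tau_Z(\iota)$, or it halts if $\tau_Z(\iota)$ is undefined. The program is reversible if every $\tau_Z$ is injective.
\end{definition}

Minsky \cite{Mi} proved that no algorithm decides whether a two-counter machine started with empty counters halts. His machines take the above form once we replace each jump on a zero test by an increment followed by a decrement, and put such a pair at the start. We need the reversible version of this result, which is essentially due to Morita \cite{Mo}. As our format differs from his, we include a proof. It uses the device of storing the history of the computation, as in Bennett \cite{Be}.

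\begin{lemma}\label{reversible}
No algorithm decides whether a reversible program with four counters halts.
\end{lemma}

\begin{proof}
Take a program with two counters and instructions $J=\{1,\dots,m\}$. Add two counters, with values $h$ and $h'$. For $\iota,j\in\{1,\dots,m\}$, add instructions $\mathsf A_\iota$ (decrement $h$), $\mathsf B_{\iota,j}$ (increment $h'$), $\mathsf C_{\iota,j}$ (decrement $h'$) and $\mathsf D_{\iota,j}$ (increment $h$). The initial instruction is still $\iota_0$, and the transitions of the new program are listed below. Here $Z$ is the set of old counters that are zero, and in the seventh line $j-1$ is read modulo $m$.
$$\begin{array}{rcll}
\iota&\to&\mathsf B_{\iota,\iota}&\text{if }h'=0,\\
\mathsf B_{\iota,j}&\to&\mathsf B_{\iota,j-1}&\text{if }j>1\text{ and }h'\neq0,\\
\mathsf B_{\iota,1}&\to&\mathsf A_\iota&\text{if }h\neq0,\\
\mathsf A_\iota&\to&\mathsf B_{\iota,m}&\text{if }h'\neq0,\\
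\mathsf B_{\iota,1}&\to&\mathsf C_{\kappa,\iota}&\text{if }h=0,\ h'\neq0\text{ and }\kappa=\tau_Z(\iota),\\
\mathsf C_{\kappa,j}&\to&\mathsf D_{\kappa,j},&\\
\mathsf D_{\kappa,j}&\to&\mathsf C_{\kappa,j-1}&\text{if }h\neq0\text{ and }h'\neq0,\\
\mathsf D_{\kappa,1}&\to&\kappa&\text{if }h'=0\text{ and $\kappa$ is a value of }\tau_Z.
\end{array}$$
No counter with value zero is decremented. Only $\mathsf B_{\iota,\iota}$ and $\mathsf C_{\kappa,j}$ have two possible predecessors. These are distinguished by whether $h'=0$ and whether $h=0$, respectively. So the new program is reversible.

Suppose $\iota\in J$ has just been executed and $(h,h')=(h_0,0)$. The first four lines lead to $(h,h')=(0,mh_0+\iota)$, with $\mathsf B_{\iota,1}$ executed last. If $\tau_Z(\iota)$ is undefined, the program halts. Otherwise put $\kappa=\tau_Z(\iota)$. The instructions $\mathsf C_{\kappa,j}$ and $\mathsf D_{\kappa,j}$ then transfer $h'$ to $h$, and $j\equiv h'\pmod m$ whenever $\mathsf C_{\kappa,j}$ is about to be executed. Hence the transfer ends with $\mathsf D_{\kappa,1}$, and $\kappa$ is executed next, with $h'=0$. So the new program halts if and only if the old one does.
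\end{proof}

For the rest of this section, fix a reversible program with four counters. We simulate it on a row of cells that are updated in alternating pairs, as in the block cellular automata of Margolus \cite{Ma}. A marker $o$ stays in position $0$, and a marker $\pi_c$ occupies the position equal to the value of counter $c$. An instruction walks from $o$ to the marker of its counter, moves it, and walks back.

Formally, a \emph{cell} is a subset of $\{o,\pi_1,\pi_2,\pi_3,\pi_4\}\cup J$. Consider a pair $(S,T)$ of disjoint cells that together contain exactly one instruction $\iota$, and let $\pi$ be the marker of the counter of $\iota$. The pair is \emph{ready} if $\iota$ is an increment and $\pi\in S$, or $\iota$ is a decrement and $\pi\in T$. It is \emph{done} if $\iota$ is an increment and $\pi\in T$, or $\iota$ is a decrement and $\pi\in S$. Define a partial map $\phi$ on such pairs as follows.
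\begin{itemize}
\item[(a)] If $o\in T$ and $\iota\in T$, replace $\iota$ by $\tau_Z(\iota)$, where $Z=\{c\mid\pi_c\in T\}$, provided this is defined.
\item[(b)] If $o\notin T$, $\iota\in S$ and the pair is not ready, move $\iota$ to $T$.
\item[(c)] If $o\notin T$, $\iota\in S$ and the pair is ready, move $\pi$ to the other cell.
\item[(d)] If $o\notin T$, $\iota\in T$ and the pair is not done, move $\iota$ to $S$.
\end{itemize}
In addition, let $\phi$ fix every pair of cells without instructions. Everywhere else $\phi$ is undefined. Put $S_0=\{o,\pi_1,\pi_2,\pi_3,\pi_4,\iota_0\}$.

\begin{lemma}\label{phi}
The partial map $\phi$ is injective and preserves $|S|+|T|$. Its image does not contain $(\emptyset,S_0)$.
\end{lemma}

\begin{proof}
An image containing an instruction determines which case was used. In case (a) the right cell contains $o$, and in the other cases it does not. In case (b) the instruction ends in the right cell. In cases (c) and (d) it ends in the left cell, and the image is done in case (c) and not done in case (d). Each case is injective; for (a) this is the reversibility of the program. Clearly $|S|+|T|$ is preserved. The last claim holds because $\iota_0$ is not a value of any $\tau_Z$.
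\end{proof}

Let $\Gamma$ have the eight vertices $0,1,\dots,6,a$ and the following edges, where $u,v\in\{0,\dots,6\}$:
\begin{itemize}
\item a \emph{cell edge} $(v,S):v\to v+|S|$, for each cell $S$ with $v+|S|\leq6$;
\item an edge $e_{uv}:u\to v$, for $u<v$;
\item two edges $e_-:0\to a$ and $e_+:a\to6$.
\end{itemize}
Its only loops are the seven edges $\ell_v=(v,\emptyset)$, and without them it has no oriented cycles.

By Lemma~\ref{phi}, $\phi$ induces a partial map $\Phi$ on the $2$-paths consisting of cell edges, and $\Phi$ preserves end points. Extend it by $\Phi(e_-e_+)=\ell_0\,(0,S_0)$. By the same lemma, $\Phi$ is injective. For a $2$-path $\omega$ from $u$ to $v$, define
$$f(\omega)=\begin{cases}
\Phi^{-1}(\omega)&\text{if $\omega$ is in the image of }\Phi,\\
\omega&\text{if }u=a\text{ or }v=a,\\
e_{uv}\,\ell_v&\text{otherwise.}
\end{cases}$$
In the last case $u<v$, because $\Phi$ fixes each $\ell_v\ell_v$. So $(\Gamma,f,a)$ is a local rule. The last two cases never produce $e_-e_+$ or a path of two cell edges. Therefore, if $\omega$ is $e_-e_+$ or consists of two cell edges, then
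\begin{equation}\label{inverse}
f(\omega')=\omega\iff\Phi(\omega)\text{ is defined and equals }\omega' .
\end{equation}

\begin{prop}\label{simulation}
Let $H$ be the matrix of this local rule.
\begin{enumerate}
\item If the program halts, then $H$ has finitely many distinct rows.
\item If the program executes at least $k$ instructions, then $H$ contains a $k\times k$ identity submatrix.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the two-sided infinite path $\cdots\ell_0\ell_0\,e_-e_+\,\ell_6\ell_6\cdots$, with $e_-$ in position $-1$ and $e_+$ in position $0$. For $i,j\geq1$, \emph{step} $(i,j)$ applies $\Phi$ to the edges in positions $b-1$ and $b$, where $b=i-j$. We call $b$ the \emph{place} and $i+j-1$ the \emph{time} of the step. Steps are performed in any order that refines the componentwise order on the pairs $(i,j)$. The places of two incomparable steps differ by at least $2$, so the input of a step does not depend on the chosen order. A step \emph{fails} if $\Phi$ is undefined on its input. After step $(1,1)$ all edges are cell edges.

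We first perform the steps in order of time. At time $m$ there is one step at each of the places $-m+1,-m+3,\dots,m-1$. After time $1$, position $0$ holds $S_0$ and all other cells are empty. From then on exactly one instruction is present, and steps that do not meet it change nothing. If a step at place $b$ leaves the instruction in its right cell, then one time unit later it is in the left cell of a step at place $b+1$. If it is left in the left cell, it is next in the right cell of a step at place $b-1$.

Suppose a step at place $0$ has just put $\iota$ in position $0$, and the marker $\pi$ of its counter is in position $q\geq0$. If $\iota$ is a decrement, then $q\geq1$. By (b), $\iota$ moves to the right until the pair is ready. This happens at place $q+1$ for an increment and at place $q$ for a decrement. There (c) moves $\pi$ to position $q+1$, respectively $q-1$. At the smaller positive places the pair is not done, so (d) brings $\iota$ back to position $0$. At place $0$, rule (a) then selects the next instruction, or the step fails if the program halts. We conclude that some step fails if and only if the program halts. Each instruction takes at least two time units. So, if at least $k$ instructions are executed, no step of time at most $2k$ fails.

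Next let $\mu\nu$ be a path with $|\mu|=i\geq1$ and $|\nu|=j\geq1$. We claim that
\begin{quote}
$(\ast)$\quad $H(\mu,\nu)=1$ if and only if the steps $(i',j')$ with $i'\leq i$ and $j'\leq j$ can all be performed, and they produce $\mu\nu$ in the positions $-j,\dots,i-1$.
\end{quote}
To see this, write $y_\mu x_\nu$ in these positions and compute (\ref{cross}). The $i'$-th edge of type $y$ from the left is exchanged with the $j'$-th edge of type $x$ from the right in the positions $i'-j'-1$ and $i'-j'$. Thus $\nu'\mu'$ is obtained from $\mu\nu$ by applying $f$ at the places of the steps in $(\ast)$, in the reverse order. By the shape of $\Gamma$, we have $c(\mu,\nu)=a$ if and only if $\nu'=\ell_0^{\,j-1}e_-$ and $\mu'=e_+\ell_6^{\,i-1}$. Applying (\ref{inverse}) once for each step, beginning with $(1,1)$, now proves $(\ast)$.

Suppose the program halts, and let $(i_0,j_0)$ be the first step that fails. By $(\ast)$, $H(\mu,\nu)=0$ whenever $|\mu|\geq i_0$ and $|\nu|\geq j_0$. So all non-zero entries of $H$ lie in the union of finitely many rows and finitely many columns. This proves (1).

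Suppose the program executes at least $k$ instructions. For $1\leq i\leq k$, the claim $(\ast)$ with $j=i$ provides paths $\mu_i$ and $\nu_i$ of length $i$ such that $H(\mu_i,\nu_i)=1$. The marker $o$ never leaves position $0$. So it occurs in the first edge of $\nu_i$, and in no other edge of $\mu_i$ or $\nu_i$. If $H(\mu_i,\nu_j)=1$, then by $(\ast)$ the marker $o$ occurs in the $(j+1)$-th edge of $\mu_i\nu_j$. But it occurs only in the $(i+1)$-th edge, so $i=j$. This proves (2).
\end{proof}

\section{Structure algebras of finite solutions}

We can now prove the main result.

\begin{theorem}\label{main}
From a reversible program with four counters one can effectively construct a finite idempotent solution $(X,r)$ of the Yang-Baxter equation such that the following hold for every field $K$.
\begin{enumerate}
\item $\operatorname{GKdim}KM(X,r)\leq16$.
\item If the program halts, then $KM(X,r)$ is a PI-algebra.
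\item If the program does not halt, then $KM(X,r)$ is not a PI-algebra. If moreover $K$ is algebraically closed, it has an infinite dimensional simple module.
\end{enumerate}
Consequently, for any field $K$, there is no algorithm that decides whether the structure algebra over $K$ of a given finite solution is PI. This remains true for idempotent solutions satisfying \textup{(1)}.
\end{theorem}

\begin{proof}
Let $(\Gamma,f,a)$ be the local rule of Section~4, and take the solution $X(\Gamma,f,a;6)$ of Theorem~\ref{construction}. Both constructions are effective. As $\Gamma$ has seven loops, (1) follows from Corollary~\ref{growth}. Part (2) follows from Propositions~\ref{simulation}(1) and~\ref{sufficient}. If the program does not halt, then $H$ has infinite rank by Proposition~\ref{simulation}(2). Since $6$ is not a power of any characteristic, Proposition~\ref{necessary} gives (3). The last statement follows from Lemma~\ref{reversible}.
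\end{proof}

The simple modules of a finitely generated PI-algebra are finite dimensional \cite[13.10.3]{MR}. Hence the same solutions give the following.

\begin{corollary}
Let $K$ be algebraically closed. No algorithm decides, for a finite solution $(X,r)$, whether all simple $KM(X,r)$-modules are finite dimensional.
\end{corollary}

\begin{corollary}\label{degree}
Let $K$ be a field. There is no computable function $F$ such that every structure algebra $KM(X,r)$ that is PI satisfies an identity of degree at most $F(|X|)$.
\end{corollary}

\begin{proof}
Suppose $F$ exists, and let $(X,r)$ be the solution attached to a program in Theorem~\ref{main}. If the program halts after $k$ instructions, then $KM(X,r)$ is PI. By Propositions~\ref{simulation}(2) and~\ref{necessary}, its identities have degree at least $2(k-8)$. So $k\leq F(|X|)/2+8$. One could therefore decide halting by running the program for a computable number of instructions. This contradicts Lemma~\ref{reversible}.
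\end{proof}

Very small local rules already show that the other common features of the results recalled in the introduction fail for general solutions. The first of these is independence of the field.

\begin{theorem}\label{charp}
For every prime $p$ there is an idempotent solution $(X,r)$ with $|X|=3p+12$ such that, for every field $K$, $\operatorname{GKdim}KM(X,r)\leq6$, and $KM(X,r)$ is PI if and only if $\operatorname{char}K=p$.
\end{theorem}

\begin{proof}
Let $\Gamma$ have vertices $0$ and $1$, loops $\ell_0$ and $\ell_1$, and one edge $e:0\to1$. Take $f=\mathrm{id}$, $a=1$ and $n=p$. The set $X$ consists of $\theta$ and of $3$, $3$, $2$, $2p$, $p$ and $3$ edges of the types $x$, $y$, $\alpha$, $\beta$, $G$ and $d$, respectively. The bound on the dimension follows from Corollary~\ref{growth}.

Since $f=\mathrm{id}$, the vertex $c(\mu,\nu)$ is the one reached after $|\nu|$ edges of $\mu\nu$. So $H(\ell_0^{\,i},e\ell_1^{\,j})=1$ if and only if $j\geq i$. Hence $H$ has infinitely many distinct rows, and Theorem~\ref{criterion} applies.
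\end{proof}

The second is representability. We use the familiar obstruction coming from annihilators (compare \cite{IS}).

\begin{theorem}\label{nonrep}
There is a finite idempotent solution whose structure algebra, over any field, is PI but does not embed in a matrix algebra over a commutative algebra.
\end{theorem}

\begin{proof}
Let $\Gamma$ have vertices $0,1,2$, a loop at each vertex, two edges $e,e':0\to1$ and an edge $h:1\to2$. Put
$$f(e\ell_1)=\ell_0e,\qquad f(e'\ell_1)=\ell_0e',\qquad f(e'h)=eh,$$
and let $f$ fix all other $2$-paths. Take $a=0$ and $n=1$. By Theorem~\ref{criterion}, $KM$ is PI.

Write $x=x_{\ell_2}$ and $y=y_{\ell_1}$. Normalize the words $y_ey^ix_hx^j$ and $y_{e'}y^ix_hx^j$ by moving their $j+1$ edges of type $x$ to the left, one after the other. In the underlying path of $\Gamma$, each of the first $i$ passes moves $e$, respectively $e'$, one position closer to $h$. If there is a further pass, it applies $f$ to $eh$, respectively $e'h$, and the two words become equal. By Lemma~\ref{normal} it follows that
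$$(y_e-y_{e'})\,y^ix_h\,x^j=0\iff j\geq i .$$
So the left annihilators of $x,x^2,x^3,\dots$ form a strictly ascending chain.

Suppose $KM$ embeds in $M_k(C)$ with $C$ a commutative $K$-algebra. Since $KM$ is finitely generated, we may take $C$ finitely generated, and then $M_k(C)$ is Noetherian. The ascending chain condition on left annihilators passes to subalgebras, so we have a contradiction.
\end{proof}

These results concern identities of the algebra. They leave open whether a structure monoid of polynomial growth always satisfies a non-trivial semigroup identity.

\end{document}
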